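\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fl}{{\mathfrak{l}}}
\newcommand{\bD}{{\mathbf{D}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\hH}{{\hat H}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Ext}{{\operatorname{Ext}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\res}{{\operatorname{res}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
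\newcommand{\tw}[1]{{}^#1\!}
\let\eps=\epsilon
\let\la=\lambda
\let\si=\sigma

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Simple endotrivial modules for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Sylow $\ell$-subgroups of finite groups with a faithful simple
endotrivial module in characteristic~$\ell$. Apart from monomial examples
arising from strongly embedded subgroups, they have rank one, or are dihedral,
semidihedral of order~16, elementary abelian of order~$\ell^2$, or extraspecial
of order~$\ell^3$ with $\ell\le13$. This sharpens the rank bound of Lassueur and
Malle for quasi-simple groups and extends it to all finite groups. We settle the
families $E_6(q)$, $\tw2E_6(q)$ and $E_7(q)$ which they left open, and we
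classify the examples in rank at least two which involve outer automorphisms of
order~$\ell$. These occur for exactly six groups. One of them,
$\tw2F_4(2^{13}).13$, shows that the bound on $\ell$ is attained.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $\ell>0$ and $G$ a
finite group of order divisible by $\ell$. A $kG$-module $V$ is
\emph{endotrivial} if $\End_k(V)$ is the direct sum of the trivial module and a
projective module. Robinson \cite{Ro} showed that in $\ell$-rank at least two a
faithful simple endotrivial module is either monomial or stays simple on a
quasi-simple normal subgroup. The classification for quasi-simple groups was
begun by Lassueur, Malle and Schulte \cite{LMS} and continued by Lassueur and
Malle \cite{LM}, L\"ubeck and Malle \cite{LuM} and Craven \cite{Cr}. Its main
structural outcome is \cite[Thm.~1.1]{LM}: a quasi-simple group with a faithful
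simple endotrivial module has $\ell$-rank at most~2.
\par
Two obstacles prevent a description of the Sylow subgroups themselves. Infinite
families of groups of types $E_6$, $\tw2E_6$ and $E_7$ were left undecided in
\cite{LM}. Secondly, Robinson's theorem does not say when an extension of an
endotrivial module of the quasi-simple subgroup is again endotrivial. We remove
both and obtain:

\begin{thm}   \label{thm:main}
 Let $G$ be a finite group with a faithful simple endotrivial $kG$-module $V$,
 and let $P$ be a Sylow $\ell$-subgroup of $G$. Then one of the following holds:
 \begin{enumerate}
  \item[\rm(1)] $P$ is cyclic or generalised quaternion;
  \item[\rm(2)] $P$ is elementary abelian of order $\ell^2$;
  \item[\rm(3)] $P$ is extraspecial of order $\ell^3$, and $3\le\ell\le13$;
  \item[\rm(4)] $\ell=2$, and $P$ is dihedral, or semidihedral of order~$16$; or
  \item[\rm(5)] $O_{\ell'}(G)$ is abelian and self-centralising, and $V$ is
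   induced from a one-dimensional module of a strongly $\ell$-embedded subgroup.
 \end{enumerate}
 In particular, $P$ has rank at most~$2$ unless {\rm(5)} holds.
\end{thm}

The kernel of an endotrivial module of dimension greater than one is an
$\ell'$-group, so faithfulness is no restriction. For instance, if $G$ has
$\ell$-rank at least~3 and no strongly $\ell$-embedded subgroup, then all its
simple endotrivial modules are one-dimensional.

Case~(5) occurs in every rank, by \cite[Lemma~5]{Ro}. Alternating groups give
(2) for all odd $\ell$, and the groups $\PSL_2(q)$ give dihedral groups of all
orders \cite{LMS}. The semidihedral group, and the extraspecial groups of
exponent $\ell^2$ for $\ell=5,7,13$, come from our second result.

\begin{thm}   \label{thm:outer}
 Let $G$ be a finite group whose Sylow $\ell$-subgroup $P$ has rank at least~$2$,
 and $L$ a quasi-simple normal subgroup with $1<P\cap L<P$. Let $V$ be a faithful
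 $kG$-module such that $V|_L$ is simple. Then $V$ is endotrivial if and only if
 $\ell$, $LP$ and $V|_L$ are as in Table~\ref{tab:outer}.
\end{thm}

\begin{table}[htbp]
 \caption{Simple endotrivial modules with $\ell$ dividing $|G:L|$}
 \label{tab:outer}
\[\begin{array}{|r|l|c|l|c|}
\hline
 \ell& LP& P& \dim V& \text{number}\\
\hline\hline
  2& 3.M_{10}=3.\fA_6.2_3& SD_{16}& 9& 2\\
  5& \tw2B_2(2^5).5& 5^{1+2}_-& 124& 2\\
  5& \Sp_4(2^5).5& 5^{1+2}_-& 15\,376& 1\\
  7& G_2(2^7).7& 7^{1+2}_-& 5\,593\,795\,264& 1\\
  7& \tw2G_2(3^7).7& 7^{1+2}_-& 66\,960\,459& 2\\
 13& \tw2F_4(2^{13}).13& 13^{1+2}_-& d& 1\\
\hline
\end{array}\]
\end{table}

In the table $d=\frac1{12}q^2(q-1)^2(q+r+1)^2(q^2-q+1)(q^2+rq+q+r+1)$ with
$q=2^{13}$ and $r=2^7$. For odd $\ell$ the extensions are by field automorphisms,
and $V|_L$ is the reduction of a cuspidal unipotent character of the stated
degree. The last column counts the modules $V|_L$. If instead $P\le L$, then $V$
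is endotrivial exactly when $V|_L$ is.

Our third result eliminates cases (3), (4) and~(5) of \cite[Thm.~5.2]{LM}.

\begin{thm}   \label{thm:E}
 Let $G$ be a finite group of Lie type $E_6(q)$, $\tw2E_6(q)$ or $E_7(q)$ of
 simply connected type, and $\ell\nmid q$ a prime for which the Sylow
 $\ell$-subgroups of $G$ are non-cyclic. Then no central factor group of $G$ has
 a non-trivial simple endotrivial module in characteristic~$\ell$.
\end{thm}

Together with the earlier work, this classifies the simple endotrivial modules
outside case~(5) in rank at least two, up to finitely many individual modules
which we do not decide. These are the candidate of dimension $17\,736\,576$ for
$2.\tw2E_6(2)$ in characteristic~5 from \cite[Prop.~5.5]{LM}, and the few
candidates for sporadic groups left open in \cite{Cr}. The three theorems do not
depend on them. All three use the classification of finite simple groups.

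Our main tools are local and cohomological. We compare linear characters of
centralisers, as in the work of Balmer \cite{Bal}, Carlson and Th\'evenaz
\cite{CT15} and Grodal \cite{Gr}. A general determination of the torsion
endotrivial modules for groups of Lie type was announced in \cite{CGMN}; we prove
directly the case that we need. For the existence part of
Theorem~\ref{thm:outer} we adapt an argument of Benson \cite{Be95} on modules
without cohomology. We then show that self-duality can force endotriviality,
which treats $\tw2F_4(2^{13}).13$ without any character values on unipotent
classes.
\smallskip

Section~\ref{sec:pre} collects three lemmas. In Section~\ref{sec:exc} we prove
Theorem~\ref{thm:E}. Section~\ref{sec:crit} contains the two criteria for
endotriviality, which are applied to field automorphisms in
Section~\ref{sec:field}. The proofs of Theorems~\ref{thm:main}
and~\ref{thm:outer} are completed in Section~\ref{sec:gen}.

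\section{Endotrivial modules and centralisers} \label{sec:pre}

Let $P$ be a Sylow $\ell$-subgroup of $G$, and $(K,\cO,k)$ a splitting
$\ell$-modular system. By Chouinard's theorem, a module is endotrivial if and
only if its restrictions to all elementary abelian $\ell$-subgroups are. We call
an indecomposable $kG$-module $M$ \emph{Sylow-trivial} if
$M|_P\cong k\oplus(\text{proj})$. Such a module has trivial source, so it lifts
to a trivial source lattice $\hat M$. Its character $\chi_{\hat M}$ has absolute
value~1 on $\ell$-singular elements \cite[Cor.~2.3]{LMS}. The lattice
$\Omega^n(\hat M)$ lifts $\Omega^n(M)$, and its character agrees with
$(-1)^n\chi_{\hat M}$ on $\ell$-singular elements.

Suppose that $P$ has exactly one elementary abelian subgroup of rank two, and
that $P$ is abelian or $\ell$ is odd. Then the group of endotrivial $kP$-modules
is infinite cyclic, generated by $\Omega(k)$ (see \cite{Da,CT05}). So every
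indecomposable endotrivial $kG$-module has the form $\Omega^n(M)$ with $M$
Sylow-trivial.

The following is well known, see \cite{CT15}.

\begin{lem}   \label{lem:local}
 A Sylow-trivial module $M$ is the Green correspondent of a linear character
 $\la\colon N_G(P)\to k^\times$. For every $x\in P$ of order $\ell$ there is a
 linear character of $C_G(x)$ which agrees with $\la$ on $C_G(x)\cap N_G(P)$.
\end{lem}

\begin{proof}
The group $P$ acts trivially on the Green correspondent of $M$, so the latter is
one-dimensional and $M|_{N_G(P)}\cong\la\oplus(\text{proj})$. The Tate cohomology
group $\hH^0(\langle x\rangle,M)$ is then a one-dimensional $kC_G(x)$-module with
the required restriction.
\end{proof}

\begin{lem}   \label{lem:coset}
 Let $L\trianglelefteq G$ have index divisible by $\ell$, and let $M$ be
 Sylow-trivial. If $\Omega^n(M)$ and $\Omega^{n'}(M)$ both restrict to simple
 $kL$-modules, then these restrictions are isomorphic.
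\end{lem}

\begin{proof}
Let $\chi,\chi'$ be the characters of $\Omega^n(\hat M)$ and
$\Omega^{n'}(\hat M)$. They are irreducible on $L$. Choose an $\ell$-element
$\si\in G\setminus L$. All elements of $\si L$ are $\ell$-singular, so
$\chi\overline{\chi'}$ is constant equal to $(-1)^{n+n'}$ on $\si L$. Thus
$\sum_{g\in L}\si g$ has non-zero trace on the module affording
$\chi\overline{\chi'}$. That module therefore has non-zero $L$-fixed points,
whence $\chi|_L=\chi'|_L$.
\end{proof}

For $\si\in G$ of order $\ell$ and a $kG$-module $V$ we set
$h(V):=\hH^0(\langle\si\rangle,V)$. This is a $kC_G(\si)$-module, whose dimension
is the number of Jordan blocks of $\si$ on $V$ of size less than $\ell$. The next
lemma is the module version of the Glauberman correspondence, going back to Dade.

\begin{lem}   \label{lem:Glau}
 Let $\ell$ be odd, $B$ a $\si$-stable $\ell'$-subgroup of $G$, and $X$ a
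 $k[B\langle\si\rangle]$-module.
 \begin{enumerate}
  \item[\rm(a)] We have $h(X)^{C_B(\si)}=h(X^B)$.
  \item[\rm(b)] If $X|_B$ is simple, then $h(X)$ is a simple $kC_B(\si)$-module
   and $\dim X\equiv\pm\dim h(X)\pmod\ell$.
 \end{enumerate}
\end{lem}

\begin{proof}
The averaging idempotents of $B$ and of $C_B(\si)$ differ by a combination of
sums over regular $\si$-orbits. Such sums act as zero on $h(X)$, which gives~(a).
\par
In (b), $\End_k(X)$ is a $\si$-stable block of $kB$, hence a permutation module
for $\langle\si\rangle$. So the non-free Jordan blocks of $\si$ on $X$ all have
size~1 or all have size $\ell-1$. There is at least one, as $\dim X$ divides
$|B|$. It follows that $\hH^0(\langle\si\rangle,\End_k(X))=\End_k(h(X))$, and
this algebra is a quotient of $\hH^0(\langle\si\rangle,kB)=kC_B(\si)$.
\end{proof}

\section{Exceptional type groups} \label{sec:exc}

Let $\bG$ be a simple algebraic group of simply connected type $E_6$ or $E_7$,
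with Frobenius map $F$ defining an $\FF_q$-structure, and $G=\bG^F$. Let $\ell$
be an odd prime dividing $q^2+1$. Then $\ell\ge5$ is good for $\bG$ and prime to
$|Z(\bG)|$, so centralisers in $\bG$ of abelian $\ell$-subgroups are Levi
subgroups. Their derived subgroups are simply connected.

We use the following facts from generic Sylow theory (see \cite{BM},
\cite[Table~3]{BMM} and \cite[\S25]{MT}). A Sylow $\ell$-subgroup $P$ of $G$ is
homocyclic of rank~2 and lies in an $F$-stable maximal torus $\bT$. The group
$N_G(P)/C_G(P)$ is the complex reflection group $G_8$, acting on $P$ through its
reflection representation. In particular, $N_G(P)$ is generated by elements each
of which centralises some element of order $\ell$ of $P$.

\subsection{Sylow-trivial modules}

\begin{prop}   \label{prop:TG}
 Every indecomposable endotrivial $kG$-module is isomorphic to $\Omega^n(k)$ for
 some $n\in\ZZ$.
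\end{prop}

\begin{proof}
Let $M$ be Sylow-trivial, with $\la$ as in Lemma~\ref{lem:local}. We have to show
that $\la=1$. Set $\bL=C_\bG(P)$. For $x\in P$ of order $\ell$ put
$\bM_x=C_\bG(x)$, and let $\bD_x$ be the product of those simple factors of
$[\bM_x,\bM_x]$ which are not centralised by $P$. Since
$\bM_x^F=[\bM_x,\bM_x]^F\bT^F$, we have $\bM_x^F=\bD_x^F\bL^F$.
\par
The group $\bD_x^F$ is a direct product of simply connected groups of simply
laced type, one for each $F$-orbit of simple factors. Each has order divisible by
$\ell$, because $P$ induces a non-trivial group of inner-diagonal automorphisms
on it. The only such groups which are not perfect are $\SL_2(2)$, $\SL_2(3)$ and
$\SU_3(2)$ \cite[Thm.~24.17]{MT}, and these have order prime to $\ell$. So
$\bD_x^F$ is perfect, and Lemma~\ref{lem:local} gives
\begin{equation}   \label{eq:D}
 \la=1\quad\text{on}\quad\bD_x^F\cap N_G(P).
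\end{equation}

We claim that every root $\alpha$ of $\bG$ with respect to $\bT$ is a root of
some $\bD_x$. If $\alpha|_P\ne1$, take $x\in P\cap\ker\alpha$ of order $\ell$;
this exists as $P$ has rank~2. Now let $\alpha|_P=1$. The span of the roots which
are non-trivial on $P$ is invariant under all reflections, so it is the whole
space. Hence one of these roots, say $\gamma$, is not orthogonal to $\alpha$.
Choose $x$ for $\gamma$ as before. Then $\alpha$ and $\gamma$ belong to the same
simple factor of $[\bM_x,\bM_x]$, which proves the claim.
\par
It follows that each $F$-orbit of simple factors of $[\bL,\bL]$ lies in some
$\bD_x$. So $\la$ is trivial on $[\bL,\bL]^F$ by \eqref{eq:D}. As $\bG$ is simply
connected, it also follows that the cocharacter group $Y(\bT)$ is the sum of the
groups $Y(\bT\cap\bD_x)$. The norm map $Y(\bT)\to\bT^F$ is surjective and sends
$Y(\bT\cap\bD_x)$ into $\bD_x^F$. Thus $\la$ is trivial on $\bT^F$, and so on
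$\bL^F$. Finally, an element of $N_G(P)$ centralising $x$ lies in
$(\bD_x^F\cap N_G(P))\bL^F$. Such elements generate $N_G(P)$, so $\la=1$.
\end{proof}

\subsection{Heller translates of the trivial module}

\begin{prop}   \label{prop:Omega}
 If $\Omega^n(k)$ is a simple $kG$-module, then $n=0$.
\end{prop}

\begin{proof}
The character $\chi$ of $\Omega^n(\cO)$ is irreducible, and $\chi-\eps1_G$
vanishes on all $\ell$-singular elements, where $\eps=(-1)^n$. If $\chi$ is
unipotent, then $\chi=1_G$ by \cite[Prop.~5.1]{LM}. So assume it is not.
\par
Let $\bT'$ be any $F$-stable maximal torus and $\theta\ne1$ a character of
$\bT'^F$ of $\ell$-power order. By the character formula \cite[Thm.~7.2.8]{Ca},
$R_{\bT',\theta}-R_{\bT',1}$ vanishes on all $\ell$-regular elements. So it is
orthogonal to $\chi-\eps1_G$, which gives
$\langle\chi,R_{\bT',\theta}\rangle=-\eps$. The orthogonal projection of $\chi$
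to the span of all these Deligne--Lusztig characters is therefore
$$\psi=-\eps\sum_{(\bT',\theta)}
  \frac{R_{\bT',\theta}}{\langle R_{\bT',\theta},R_{\bT',\theta}\rangle},$$
where the sum runs over $G$-classes of such pairs. This function is real valued,
and its norm is $\sum\langle R_{\bT',\theta},R_{\bT',\theta}\rangle^{-1}$.
\par
Let $t\ne1$ be an $\ell$-element of the dual group. Its centraliser is connected
since $\ell\nmid|Z(\bG)|$. So the pairs belonging to $t$ are indexed by the
$F$-classes of the Weyl group of that centraliser, and the norms of the
$R_{\bT',\theta}$ are the orders of the $F$-centralisers. These pairs contribute
$1$ to the norm of $\psi$. Hence $\chi=\psi$ is real. The simple module
$\Omega^n(k)$ is then isomorphic to its dual $\Omega^{-n}(k)$, and so $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
By \cite[Thm.~6.7]{LMS} and \cite[Thm.~5.2]{LM}, a non-trivial simple endotrivial
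module can only exist if $\ell$ is odd and divides $q^2+1$. Then $Z(G)$ is an
$\ell'$-group, so the module inflates to a simple endotrivial $kG$-module. Now
apply Propositions~\ref{prop:TG} and~\ref{prop:Omega}.
\end{proof}

From now on we do not count the Tits group, or groups isomorphic to an
alternating group such as $\PSL_4(2)$, among the simple groups of Lie type.

\begin{cor}   \label{cor:Lie}
 Let $\ell>2$ and let $L$ be a covering group of a simple group of Lie type, with
 non-cyclic Sylow $\ell$-subgroups. If $L$ has a faithful simple endotrivial
 module in characteristic $\ell$, then $|L|_\ell=\ell^2$ and one of the following
 holds:
 \begin{enumerate}
  \item[\rm(1)] $\ell=3$ and $L$ is $2.\PSL_3(4)$, $4_1.\PSL_3(4)$ or
   $4_2.\PSL_3(4)$;
  \item[\rm(2)] $\ell=3$, $L=\PSU_3(q)$ with $q\equiv2,5\pmod9$, and the module
   has dimension $(q-1)(q^2-q+1)/3$;
  \item[\rm(3)] $\ell=5$ and $L$ is $\Sp_8(2)$, $F_4(2)$, $2.F_4(2)$ or
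   $2.\tw2E_6(2)$; or
  \item[\rm(4)] $\ell=7$ and $L=2.F_4(2)$.
 \end{enumerate}
\end{cor}

\begin{proof}
There are no examples in the defining characteristic by \cite[Thm.~5.2]{LMS}, and
none of types $\tw2B_2$, $\tw2G_2$, $G_2$, $\tw3D_4$ or $\tw2F_4$ by
\cite[Thm.~6.8]{LMS}. Linear and unitary groups and the exceptional covers of
classical groups give (1) and~(2), by \cite[Thms.~3.10, 4.5 and Prop.~3.11]{LM}.
The other classical groups give only $\Sp_8(2)$ with $\ell=5$, by \cite{LuM}. The
remaining types are covered by \cite[Thm.~5.2 and Prop.~5.5]{LM} together with
Theorem~\ref{thm:E}.
\end{proof}

\section{Extensions of endotrivial modules} \label{sec:crit}

In this section $\ell$ is odd and $G=L\rtimes\langle\si\rangle$, with $L$ perfect
and $\si$ of order $\ell$. We assume that a Sylow $\ell$-subgroup $P\ni\si$ of
$G$ is extraspecial of order $\ell^3$, with $P\cap L$ cyclic. We set
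$$Z=Z(P),\qquad E=\langle\si\rangle\times Z,\qquad G_0=C_L(\si),\qquad
  H=\langle\si\rangle\times G_0,$$
and we assume that $C_{G_0}(Z)=Z$. Then $Z$ is a Sylow $\ell$-subgroup of $G_0$,
$C_G(E)=E$ and $N_G(\langle\si\rangle)=H$. Every elementary abelian
$\ell$-subgroup of $G$ is conjugate into $E$, and the subgroups of order $\ell$
in $E$ other than $Z$ are conjugate to $\langle\si\rangle$.

Let $V$ be a $kG$-module such that $V|_L$ is simple and endotrivial. Write
$\End_k(V)=k\oplus Y$, with $Y$ the endomorphisms of trace zero. Then $Y|_L$ is
projective, and $Y^L=0$ by Schur's lemma. So $H^*(L,Y)=0$, and the
Lyndon--Hochschild--Serre spectral sequence gives
\begin{equation}   \label{eq:acyc}
 H^*(G,Y)=0.
\end{equation}

\subsection{A first criterion}
We write $\cV_Q$ for the cohomology variety of a group $Q$ and $\cV_Q(Y)$ for the
support variety of $Y$, see \cite[Ch.~5]{BeII}. A line in the plane $\cV_E$ is
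\emph{rational} if it comes from a subgroup of order $\ell$. As $Y|_Z$ is
projective, $\cV_E(Y)$ is a finite union of lines. The following lemma is a
variant of the arguments in \cite{Be95}.

\begin{lem}   \label{lem:loc}
 Let $\fl$ be a line in $\cV_E$ which either comes from $D:=\langle\si\rangle$,
 or is not rational, in which case we set $D:=E$. Let $C=C_G(D)$. Then
 $H^*(C,Y)$ is annihilated by a homogeneous element $\zeta\in H^*(C,k)$ which does
 not vanish on $\fl$.
\end{lem}

\begin{proof}
We first note that an element $g\in N_G(D)$ which fixes $\fl$ lies in $C$. This is
clear if $D=\langle\si\rangle$. If $D=E$, then $g$ normalises $Z$ and centralises
$E/Z$, so its eigenvalues on $E$ lie in $\FF_\ell$ and one of them is~1. As it has
an eigenline which is not rational, it acts trivially on $E$.
\par
Choose a homogeneous $\eta\in H^*(C,k)$ of positive even degree which does not
vanish on the image of $\fl$, but vanishes on all other lines of $\cV_C(Y)$. Let
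$g\in G\setminus C$ and $Q=C\cap{}^gC$. Suppose that a line of $\cV_Q$ maps both
to the image of $\fl$ in $\cV_C$ and to the image of ${}^g\fl$ in $\cV_{{}^gC}$.
Since $D$ is central in $C$, Quillen's stratification theorem gives
$(D,\fl)=({}^gD,{}^g\fl)$, contrary to $g\notin C$. So $\eta\cdot{}^g\eta$
vanishes on $\cV_Q(Y)$. Hence there is $n$ such that $(\eta\cdot{}^g\eta)^n$
annihilates $H^*(Q,Y)$, for all such $g$. For $c\in H^*(C,Y)$, \eqref{eq:acyc} and
the Mackey formula now give
$$0=\eta^n\,\res^G_C\,\tr_C^G(\eta^nc)=\eta^{2n}c.$$
So we may take $\zeta=\eta^{2n}$.
\end{proof}

\begin{prop}   \label{prop:crit1}
 If $V|_{\langle\si\rangle}$ is endotrivial, then so is $V$.
\end{prop}

\begin{proof}
By assumption $\cV_E(Y)$ contains no rational line. As $E$ is an $\ell$-group,
$\cV_E(Y)$ is the support of $H^*(E,Y)$. By Lemma~\ref{lem:loc} it therefore
contains no other line either. So $Y|_E$ is projective, and hence so is $Y$.
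\end{proof}

\subsection{Self-dual modules}
Write $H^*(E,k)=k[x,z]\otimes\Lambda(a,b)$. Here $a$ and $x=\beta a$ are inflated
from $\langle\si\rangle$, while $b$ and $z=\beta b$ are inflated from $Z$, and
$\beta$ is the Bockstein map. Let $e=|N_{G_0}(Z):Z|$. Restriction to $E$
identifies
$$R:=H^*(H,k)=S\otimes\Lambda(a,u),\qquad\text{where}\quad
  S=k[x,y],\quad y=z^e,\quad u=bz^{e-1}.$$
We have $\beta u=y$ and $\beta S=0$. The line of $\langle\si\rangle$ is given by
$y=0$. By Lemma~\ref{lem:loc} there is a homogeneous $\zeta\in S\setminus yS$ with
\begin{equation}   \label{eq:zeta}
 \zeta\cdot H^*(H,Y)=0.
\end{equation}

Let $\la$ be a linear character of $G_0$ with $\la^2=1$, and put
$W=V|_H\otimes\la$. Thus $\End_k(W)=k\oplus Y$. We denote by $\fa(W)$ the ideal
of $R$ spanned by the Yoneda products $f'f$ of homogeneous elements
$f\in\Ext_H^*(k,W)$ and $f'\in\Ext_H^*(W,k)$. Equivalently, it is spanned by the
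image of the cup product $H^*(H,W^*)\times H^*(H,W)\to R$.

\begin{lem}   \label{lem:ideal}
 The ideal $\fa=\fa(W)$ contains an element of $yS\setminus y^2S$.
\end{lem}

\begin{proof}
a) \emph{The $S$-module $H^*(H,W)$ is not torsion.} As $\dim W$ is prime to
$\ell$, we have $\cV_E(W)=\cV_E$, so there is a non-torsion element
$c\in H^*(E,W)$. Let $N=N_H(E)$. We may take $c$ to be an eigenvector of the
cyclic group $N/E$. After multiplying by a power of $z$, we may assume it is
invariant, so that $c\in H^*(N,W)$. For $g\in H\setminus N$, the Sylow
$\ell$-subgroup of $N\cap{}^gN$ is $\langle\si\rangle$, on which $y$ vanishes. So
$y\,\res^H_N\tr_N^H(c)=yc$, and $\tr_N^H(c)$ is not torsion.
\par
b) \emph{We have $\fa\not\subseteq yR$.} Let $A$, $A'$ and $R'$ be obtained from
$H^*(H,W)$, $H^*(H,W^*)$ and $R$ by inverting $x$. They are finitely generated
over $k[x^{\pm1},y]$. Let $K_n$ be the cone of $y^n\colon\Omega^{2en}(k)\to k$ in
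the stable module category of $H$. Its variety is the line $y=0$, so $x$ acts
invertibly on the Tate cohomology of any tensor product with $K_n$. Up to degree
shifts we thus have $\hH^*(H,K_n)=R'/y^nR'$ and an exact sequence
$$0\longrightarrow A/y^nA\longrightarrow\hH^*(H,W\otimes K_n)
  \overset{\delta}{\longrightarrow}\{c\in A\mid y^nc=0\}\longrightarrow0,$$
and similarly for $W^*$ and $A'$.
\par
Fix $n$ such that $y^{n-1}$ annihilates all $y$-power torsion in $A'$. By~a) there
is a homogeneous $f\in A$ which is not divisible by $y$ modulo torsion. Then
$y^{n-1}f$ is non-zero in $\hH^*(H,W\otimes K_n)$. The dual of $K_n$ is a shift of
$K_n$. So Tate duality provides a homogeneous $c\in\hH^*(H,W^*\otimes K_n)$ such
that $y^{n-1}(c\cdot f)\ne0$ in $R'/y^nR'$. In particular $c\cdot f$ is non-zero
modulo $y$.
\par
There is a map of cones $\pi\colon K_n\to K_1$, induced by the identity on $k$ and
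by $y^{n-1}$ on $\Omega^{2en}(k)$. It induces the natural map $R'/y^nR'\to R'/yR'$,
and $\delta(\pi c)=y^{n-1}\delta(c)=0$. So $\pi c$ is the image of some $f'\in A'$,
and $f'f\equiv\pi(c\cdot f)\ne0$ modulo $y$. Clearing denominators proves~b).
\par
c) \emph{We have $\beta\fa\subseteq\fa$.} Let $\cO_2$ be the ring of Witt vectors
of length two over $k$. The representation of $G$ on $V$ has determinant~1. The
obstruction to lifting it to the special linear group over $\cO_2$ lies in
$H^2(G,Y)$, which is zero. So $W$ and $W^*$ lift to mutually dual $\cO_2H$-modules,
free over $\cO_2$. The corresponding Bockstein maps satisfy
$\beta(f'f)=\beta(f')f\pm f'\beta(f)$.
\par
d) \emph{Let $\partial$ be the graded derivation of $R$ with $\partial a=1$ and
$\partial x=\partial y=\partial u=0$. Then $\zeta\,\partial\fa\subseteq\fa$.}
Consider the homomorphism $\mu\colon\ZZ\times H\to H$, $(i,g)\mapsto\si^ig$. We
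normalise $a$ by $a(\si)=1$ and let $\alpha$ be the standard generator of
$H^1(\ZZ,k)$. Then
$$\mu^*r=1\otimes r+\alpha\otimes\partial r\qquad\text{for all }r\in R,$$
as one checks on the four generators. Let $\Phi$ be the exact functor
$X\mapsto R\Gamma(\ZZ,\mu^*X)$ on $D^b(kH)$. So $\Phi(X)$ is the total complex of
$\si-1\colon X\to X$. We have $\Phi(k)=k\oplus k[-1]$. By the displayed formula,
the matrix of $\Phi(r)$ has $\pm\partial r$ as an off-diagonal entry.
\par
Now consider the triangle
$$W[-1]\longrightarrow\Phi(W)\overset{p}{\longrightarrow}W
  \overset{\si-1}{\longrightarrow}W.$$
The endomorphism $\si-1$ of $W$ is nilpotent, so it lies in $H^0(H,Y)$. Hence
$\zeta\cdot(\si-1)=0$ by \eqref{eq:zeta}. With $m=\deg\zeta$ we obtain a morphism
$s\colon W[-m]\to\Phi(W)$ with $ps=\zeta$. Then $p\circ(\zeta-sp)=0$, so
$\zeta-sp$ factors through $W[-1]$. Thus the action of $\zeta$ on $\Phi(W)$
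factors through $W[-m]\oplus W[-1]$. For $r=f'f$ it follows that all matrix entries
of $\zeta\,\Phi(r)=\Phi(f')\,\zeta\,\Phi(f)$ lie in $\fa$. This proves~d).
\par
e) Take an element of $\fa\setminus yR$. Multiplying it by one of $1,a,u,au$, we
find $r=r_0+r_1a+r_2u+r_3au\in\fa$ with all $r_i\in S$ and $r_3\notin yS$. By c)
and~d), the ideal $\fa$ contains
$\beta(\zeta\,\partial r)=\beta(\zeta r_1+\zeta r_3u)=\zeta r_3y$.
\end{proof}

\begin{prop}   \label{prop:crit2}
 If $V$ is self-dual and $G_0$ has a subgroup of index~$2$, then $V$ is
 endotrivial.
\end{prop}

\begin{proof}
Let $\la$ be a character of $G_0$ of order~2, and set $W_0=V|_H$ and
$W_1=V|_H\otimes\la$. Fix a non-degenerate $G$-invariant bilinear form on $V$. It
is symmetric or alternating, and it is $H$-invariant on both $W_i$. For a
homogeneous $f\in\Ext_E^*(k,V)$ let $f^\dagger\in\Ext_E^*(V,k)$ be its adjoint. We
write $\langle f,g\rangle$ for the image of $f^\dagger g$ in
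$k[x,z]=H^*(E,k)/(a,b)$.
\par
The component of $gf^\dagger\in H^*(E,k)\oplus H^*(E,Y)$ in the first summand is
$\pm(\dim V)^{-1}f^\dagger g$, as is seen by taking traces. The second summand is
torsion over $k[x,z]$, while $H^*(E,k)$ is torsion-free. So evaluating
$g^\dagger(gf^\dagger)f$ in two ways yields
\begin{equation}   \label{eq:rank1}
 \langle f,f\rangle\langle g,g\rangle=\pm(\dim V)^{-1}\langle f,g\rangle^2.
\end{equation}

Let $v$ be the $z$-adic valuation on $k[x,z]$. For $f,g\in H^*(H,W_i)$ we have
$\langle f,g\rangle\in S$, so $v\langle f,g\rangle$ is a multiple of $e$ or
infinite. Suppose it is never zero, for either $i$. By Lemma~\ref{lem:ideal} the
value $e$ is then attained for both $i$. By \eqref{eq:rank1} there are
$f_i\in H^*(H,W_i)$ with $v\langle f_i,f_i\rangle=e$. Another application of
\eqref{eq:rank1} gives $v\langle f_0,f_1\rangle=e$.
\par
But $\langle f_0,f_1\rangle$ comes from $H^*(H,\la)$, so $N_{G_0}(Z)$ acts on it
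through $\la$. By the Frattini argument $\la$ is non-trivial on $N_{G_0}(Z)$,
whereas all monomials $x^jz^e$ are invariant. This is a contradiction.
\par
So for some $W=W_i$ there are $f\in\Ext_H^*(k,W)$ and $f'\in\Ext_H^*(W,k)$ such
that $r=f'f$ restricts to a non-zero multiple of a power of $x$ on
$\langle\si\rangle$. By \eqref{eq:zeta} we have
$\zeta\,ff'=\pm(\dim V)^{-1}\zeta r\cdot\mathrm{id}_W$. Both $\zeta$ and $r$ become
invertible in the Tate cohomology of $\langle\si\rangle$. So, in the stable
category, $V|_{\langle\si\rangle}$ is a direct summand of a shift of $k$. It is
thus endotrivial, and Proposition~\ref{prop:crit1} applies.
\end{proof}

\section{Field automorphisms} \label{sec:field}

We now prove Theorem~\ref{thm:outer} when $\ell$ is odd and $P\cap L$ is cyclic.
Observe that under the hypotheses of that theorem $C_G(L)$ acts on $V$ by scalars.
So $C_G(L)$ is an $\ell'$-group and $P/(P\cap L)$ embeds in $\Out(L)$.

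\subsection{Reduction to five groups}

\begin{prop}   \label{prop:five}
 In the situation of Theorem~\ref{thm:outer}, let $\ell$ be odd, $P\cap L$ cyclic
 and $V$ endotrivial. Then $LP=L\rtimes\langle\si\rangle$ for a field automorphism
 $\si$ of order $\ell$, with $(\ell,L)$ as in Table~\ref{tab:five}. The number of
 possibilities for $V|_L$ is at most the one given in Table~\ref{tab:outer}.
\end{prop}

\begin{table}[htbp]
 \caption{Field automorphisms with non-perfect centraliser}
 \label{tab:five}
\[\begin{array}{|r|l|l|c|l|}
\hline
 \ell& L& G_0=C_L(\si)& |G_0:G_0'|& \ell\text{ divides}\\
\hline\hline
  5& \tw2B_2(2^5)& 5{:}4& 4& q-\sqrt{2q}+1\\
  5& \Sp_4(2^5)& \fS_6& 2& q^2+1\\
  7& G_2(2^7)& \PSU_3(3).2& 2& q^2+q+1\\
  7& \tw2G_2(3^7)& \PSL_2(8).3& 3& q-\sqrt{3q}+1\\
 13& \tw2F_4(2^{13})& \tw2F_4(2)& 2& q^2-q\sqrt{2q}+q-\sqrt{2q}+1\\
\hline
\end{array}\]
Here $q$ is the size of the field, as displayed in the second column.
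\end{table}

\begin{proof}
As $P$ has rank at least~2, it contains an element of order $\ell$ outside $L$. We
replace $G$ by the subgroup generated by $L$ and this element. Then $P$ is
non-cyclic with a cyclic subgroup of index $\ell$, so $E=\Omega_1(P)$ has order
$\ell^2$. Let $K_0$ be a complement to $P$ in $N_G(P)$. It lies in $L$ and
centralises $E/(E\cap L)$. By Maschke's theorem it centralises some
$\si\in E\setminus L$.
\par
The odd prime $\ell$ divides both $|L|$ and $|\Out(L)|$, and $L$ has cyclic Sylow
$\ell$-subgroups. Diagonal and graph automorphisms of order $\ell$ only occur when
the Sylow $\ell$-subgroups are non-cyclic. The same holds for field automorphisms
when $\ell$ is the defining characteristic. So $L$ is of Lie type in a
characteristic different from $\ell$, and $\si$ is conjugate to a field
automorphism (see \cite[Thm.~2.5.12 and Prop.~4.9.1]{GLS}). None of the groups with
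an exceptional Schur multiplier satisfies these conditions. Thus, after replacing
$\si$ by a power, $L$ is the quotient of $\bG^F$ by a central $\ell'$-subgroup,
where $\bG$ is simple of simply connected type, $F=F_0^\ell$ for a Steinberg map
$F_0$, and $\si$ acts as $F_0$. By coprimeness, $C_L(\si)$ is the image of
$\bG^{F_0}$.
\par
We have $V\cong\Omega^n(M)$ with $M$ Sylow-trivial. By Lemma~\ref{lem:local}, $M$ is
determined by a linear character of $K_0$ which extends to $C_L(\si)$. By
Lemma~\ref{lem:coset}, $M$ determines $V|_L$, and $M=k$ would force $V|_L=k$. So
there are at most $|C_L(\si):C_L(\si)'|-1$ possibilities for $V|_L$. In particular
$\bG^{F_0}$ is not perfect. By \cite[Thm.~24.17]{MT} it is one of
$$\SL_2(2),\ \SL_2(3),\ \SU_3(2),\ \Sp_4(2),\ G_2(2),\ \tw2B_2(2),\ \tw2G_2(3),\
  \tw2F_4(2).$$
Its Sylow $\ell$-subgroups are cyclic, and they are non-trivial because $\si$
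centralises $E\cap L$. As $\ell$ is odd and not the defining prime, this leaves the
cases in Table~\ref{tab:five} and $L=\SL_2(8)$ with $\ell=3$. In each of them
$|\Out(L)|_\ell=\ell$, so $L\langle\si\rangle$ is the original group $LP$.
\par
The non-trivial simple modules of $\SL_2(8)$ in characteristic~3 have dimensions 7
and~9. Neither is congruent to $\pm1$ modulo~9, so this group does not occur. The
non-trivial simple modules of $\tw2B_2(32)$ of dimension prime to~5 have dimensions
$124$, $124$ and $1023$ \cite{Bu}, and $1023\not\equiv\pm1\pmod{25}$. In the other
four cases the bound $|G_0:G_0'|-1$ is the number in Table~\ref{tab:outer}.
\end{proof}

\subsection{Existence}

\begin{prop}   \label{prop:exist}
 For odd $\ell$, each module $V|_L$ in Table~\ref{tab:outer} has a unique extension
 to $G=L\rtimes\langle\si\rangle$, and this extension is endotrivial.
\end{prop}

\begin{proof}
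In all five cases the Sylow $\ell$-subgroups of $L$ are cyclic of order $\ell^2$,
while those of $G_0$ have order $\ell$ and are self-centralising in $G_0$
\cite{Atl}. So the hypotheses of Section~\ref{sec:crit} on $G$ are satisfied.
\par
The cuspidal unipotent characters of the degrees in Table~\ref{tab:outer} label
non-exceptional leaves of the Brauer tree of the principal block of $L$. See
\cite{Bu} for $\tw2B_2$, \cite{Wh} for $\Sp_4$, \cite{Sh} for $G_2$, and \cite{Hi}
for $\tw2G_2$ and $\tw2F_4$. The degrees for $\Sp_4(q)$ and $G_2(q)$ are
$q(q-1)^2/2$ and $q(q-1)^2(q^2-q+1)/6$. By \cite[Thm.~3.7]{LMS} such leaves reduce
to simple endotrivial $kL$-modules. Since $\si$ permutes the at most two modules in
each row, it fixes them. As $G/L$ is an $\ell$-group, each has a unique extension
$V$ to $G$.
\par
a) For $L=\Sp_4(2^5)$, $G_2(2^7)$ and $\tw2F_4(2^{13})$ there is only one unipotent
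character of the given degree, so it is real. By uniqueness of the extension, $V$
is self-dual. As $|G_0:G_0'|=2$, Proposition~\ref{prop:crit2} applies.
\par
In the other two cases we show that $\dim h(V)=1$. Since
$\dim V\equiv-1\pmod\ell$, the module $V|_{\langle\si\rangle}$ is then endotrivial
and Proposition~\ref{prop:crit1} applies. Let $B$ be a $\si$-stable Borel subgroup
of $L$ with unipotent radical $U$. It is an $\ell'$-group.
\par
b) Let $L=\tw2B_2(32)$. The irreducible characters of $B$ which are non-trivial on
$Z(U)$ have degree~124 \cite{Su}. So $V|_B$ is simple. By Lemma~\ref{lem:Glau}(b),
$h(V)$ is a simple module for $C_B(\si)$, which is cyclic of order~4. Thus
$\dim h(V)=1$.
\par
c) Let $L=\tw2G_2(q)$ with $q=3m^2$ and $m=27$. The character lifting $V|_L$ has
degree $m(q-1)(q+3m+1)/2$ and takes the value $-(q+m)/2$ on the $q-1$ non-trivial
elements of $Z(U)$ \cite{Wa}. So $X:=V^{Z(U)}$ has dimension $m(q-1)/2$, and
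$X^U=0$ by cuspidality. The irreducible characters of $B$ which are non-trivial on
$U$ have degree $m(q-1)/2$ or a multiple of $q-1$ \cite{Ea}. As $m$ is odd, $X$ is
a simple $kB$-module.
\par
Let $Z_0=C_{Z(U)}(\si)$, a subgroup of order~3 of $G_0'=\PSL_2(8)$. By
Lemma~\ref{lem:Glau}(b), $h(X)$ is a simple module for the group $C_B(\si)/Z_0$ of
order~18, so it has dimension 1 or~2. Since $\dim X=27\cdot1093\equiv-1\pmod7$, the
dimension is~1. By Lemma~\ref{lem:Glau}(a), applied to $Z(U)$, we get
$\dim h(V)^{Z_0}=1$.
\par
The simple modules of $\PSL_2(8)$ in characteristic~7 have dimensions
$1,7,7,7,7,8$, and their $Z_0$-fixed spaces have dimensions $1,1,3,3,3,2$. So $h(V)$
is simple for $\PSL_2(8)$, of dimension 1 or~7. The images of the spaces
$(\si-1)^jV\cap V^\si$ in $h(V)$ are submodules. Hence all non-free Jordan blocks of
$\si$ on $V$ have the same size. As $7\nmid\dim V$, there cannot be seven of them.
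So $\dim h(V)=1$.
\end{proof}

\section{The general case} \label{sec:gen}

It remains to treat the prime~2 and the case where $P\cap L$ is non-cyclic. In the
next two statements $L$ is a quasi-simple normal subgroup of $G$ of order divisible
by $\ell$, and $V$ is a faithful simple endotrivial $kG$-module with $V|_L$ simple.
As before, $P/(P\cap L)$ embeds in $\Out(L)$. Its image fixes $V|_L$ and
centralises $Z(L)$.

\begin{prop}   \label{prop:two}
 Let $\ell=2$. Then either $P\le L$ is dihedral of order at least~$4$, or
 $LP=3.M_{10}$ and $\dim V=9$. Conversely, both faithful simple
 $k[3.\fA_6]$-modules of dimension~$9$ extend to endotrivial modules for $3.M_{10}$.
\end{prop}

\begin{proof}
By \cite[Thm.~6.7]{LMS}, the faithful simple endotrivial modules of quasi-simple
groups in characteristic~2 are those of dimension $(q-1)/2$ for $\PSL_2(q)$ with
$q\equiv3\pmod4$, and those of dimensions 3 and~9 for $3.\fA_6$. These groups have
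dihedral Sylow 2-subgroups. Assume that $P\not\le L$.
\par
For $q\equiv3\pmod4$, a Sylow 2-subgroup of $\Out(\PSL_2(q))$ is generated by the
diagonal automorphism. This interchanges the two modules of dimension $(q-1)/2$. So
$L=3.\fA_6$. The only outer automorphism of $\fA_6$ whose lift centralises $Z(L)$ is
the one induced by $M_{10}$ \cite{Atl}. It fuses the two classes of elements of
order~5, so it fixes none of the 3-dimensional modules. Thus $LP=3.M_{10}$ and
$\dim V=9$.
\par
Conversely, a 9-dimensional faithful simple $kL$-module is determined by its central
character, so it extends to $3.M_{10}$. All involutions of that group lie in $L$.
Hence the extension is endotrivial by Chouinard's theorem.
\end{proof}

The trivial source endotrivial modules of these two groups were studied by Koshitani
and Lassueur \cite{KL16,KL22}.

\begin{prop}   \label{prop:noncyc}
 Let $\ell$ be odd and $P\cap L$ non-cyclic. Then $P\le L$, and $P$ is elementary
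 abelian of order $\ell^2$, or extraspecial of order $\ell^3$ with $\ell\le13$.
\end{prop}

\begin{proof}
The centre of $L$ is an $\ell'$-group, and $P\cap L$ has rank~2 by
\cite[Thm.~1.1]{LM}. If $L/Z(L)$ is alternating, this forces $|P\cap L|=\ell^2$. If
it is sporadic or the Tits group, then $P\cap L$ has order $\ell^2$ or is
extraspecial of order $\ell^3$ (see \cite[\S5.1]{LMa}), and $\ell\le13$ by the order
formulas. In these cases $\Out(L)$ is a 2-group, so $P\le L$.
\par
Otherwise $L$ is as in Corollary~\ref{cor:Lie}, and $|P\cap L|=\ell^2$. In cases (3)
and~(4) there, $\ell$ does not divide $|\Out(L)|$. In case~(1), an outer
automorphism of order~3 of $\PSL_3(4)$ permutes the three involutions of the Schur
multiplier cyclically, so it does not lift to $L$. In case~(2), $q$ is not a cube,
as $q\equiv2,5\pmod9$. So a Sylow 3-subgroup of $\Out(L)$ is generated by the
diagonal automorphism. This permutes the three characters of degree
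$(q-1)(q^2-q+1)/3$ cyclically. They differ on regular unipotent elements, so their
reductions modulo~3 are distinct and none is fixed. Thus $P\le L$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $V$ be endotrivial. For $\ell=2$ we are in the first row of
Table~\ref{tab:outer}, by Proposition~\ref{prop:two}. For odd $\ell$, the group
$P\cap L$ is cyclic by Proposition~\ref{prop:noncyc}, so Proposition~\ref{prop:five}
applies. The bound on the number of modules given there is attained by
Proposition~\ref{prop:exist}. Hence $V|_L$ is one of the listed modules. Conversely,
in the listed cases $V|_{LP}$ is endotrivial by Propositions~\ref{prop:exist}
and~\ref{prop:two}. Then so is $V$, since $LP$ contains $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $P$ has rank one, we are in case~(1). Otherwise Robinson's theorem \cite{Ro}
states that either (5) holds, or $G$ has a quasi-simple normal subgroup $L$ of order
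divisible by $\ell$ such that $V|_L$ is simple. Assume the latter. If $P\le L$, then
Propositions~\ref{prop:two} and~\ref{prop:noncyc} give one of (2), (3) or~(4). If
$P\not\le L$, then Theorem~\ref{thm:outer} gives (3) or~(4).
\end{proof}

\end{document}
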